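# The Turán number of $F_5^t$ for all $t$: the sharp range of the Balogh–Clemen–Luo theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F_5^t$ be the 3-graph with edges $123$, $124$ and $34k$ for $5\le k\le 5+t$. Balogh, Clemen and Luo determined $\mathrm{ex}(n,F_5^t)$ and the extremal 3-graphs for fixed $t$ and large $n$. We show that their conclusion holds for all $t\le\alpha_0n-O(1)$ and fails for all $t\ge\alpha_0n+O(1)$, where $\alpha_0\approx0.10745$. We determine $\mathrm{ex}(n,F_5^t)$ and all extremal 3-graphs for $t\le(1/2-\varepsilon)n$ and large $n$. For every $t$ we determine $\mathrm{ex}(n,F_5^t)$ up to $O(n^2)$.

## 1. Introduction

For vertices $x,y$ of a 3-graph $H$, let $N(x,y)=\{z:xyz\in H\}$. Its size is the *codegree* of $xy$. The *link* $L(x)$ is the graph of pairs $yz$ with $xyz\in H$. Let $D(v,t)$ be the maximum size of a $v$-vertex 3-graph with all codegrees at most $t$.

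We use two constructions.

* $\mathcal S_t(n)$ consists of the 3-graphs obtained from the balanced complete tripartite 3-graph on $n$ vertices by adding, inside each part $V_i$, a 3-graph with $D(|V_i|,t)$ edges and codegrees at most $t$. Their common size is $s_t(n)$.
* $B_t(n)$ has vertex partition $T\cup W$ with $|T|=t+1$. Its edges are the triples with exactly one or exactly three vertices in $T$. Its size is
$$b_t(n)=(t+1)\binom{n-t-1}{2}+\binom{t+1}{3}.$$

Both are $F_5^t$-free. Each $N(x,y)$ lies in one part, so vertices $3,4$ of a copy would lie in one part. Such pairs have codegree at most $t$, except for pairs in $W$. If $3,4\in W$, then vertex $1$ or $2$ lies in $T=N(3,4)$, which leaves only $t$ further neighbours.

### Previous results

Extending a theorem of Bollobás [2], Frankl and Füredi [3] proved $\mathrm{ex}(n,F_5^0)=s_0(n)$ for $n\ge3000$. Keevash and Mubayi [4] lowered this to $n\ge33$. For general $t$, the best result I know of is the following.

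**Theorem BCL** (Balogh, Clemen and Luo [1]). *For each fixed $t\ge0$ and sufficiently large $n$, the extremal $F_5^t$-free 3-graphs on $n$ vertices are exactly the members of $\mathcal S_t(n)$.*

The proof in [1] uses the hypergraph removal lemma and gives no explicit dependence of $n$ on $t$. Later work also keeps $t$ fixed. Zhao et al. [9] treat other blow-ups of $F_5^0$, and Li and Lu [5] treat $F_5^t$-free 3-graphs containing a pair of large codegree.

### New results

Put $f_1(\alpha)=\frac29+\frac\alpha3$ and $f_2(\alpha)=3\alpha-6\alpha^2+4\alpha^3$. These agree only at $\alpha_0\approx0.10745$, the real root of $18\alpha^3-27\alpha^2+12\alpha-1$. Define
$$f(\alpha)=\begin{cases}f_1(\alpha),&0\le\alpha\le\alpha_0,\\ f_2(\alpha),&\alpha_0\le\alpha\le1/2,\\ \alpha,&\alpha\ge1/2.\end{cases}$$
On $[0,1/2]$ we have $f=\max\{f_1,f_2\}$.

**Theorem 1.** *For all $0\le t\le n$, with an absolute implied constant,*
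$$\mathrm{ex}(n,F_5^t)=f(t/n)\,\frac{n^3}{6}+O(n^2).$$

**Theorem 2.** *For every $\varepsilon>0$ there is $n_0$ such that, for $n\ge n_0$ and $0\le t\le(1/2-\varepsilon)n$,*
$$\mathrm{ex}(n,F_5^t)=\max\{s_t(n),b_t(n)\}.$$
*Up to isomorphism, every extremal 3-graph belongs to $\mathcal S_t(n)$ or equals $B_t(n)$.*

**Corollary 3.** *There are absolute constants $C_0,n_0$ such that, for $n\ge n_0$, the conclusion of Theorem BCL holds for all $t\le\alpha_0n-C_0$ and fails for all $t\ge\alpha_0n+C_0$.*

Thus "sufficiently large" in Theorem BCL means $n\ge t/\alpha_0+O(1)$, and the constant $1/\alpha_0\approx9.307$ is optimal.

The proof of Theorem 1 is self-contained. Theorem 2 uses Theorem BCL for bounded $t$, the Frankl–Füredi theorem, and the following result.

**Theorem KM** (Keevash and Mubayi [4]). *An $F_5^0$-free 3-graph with $n$ vertices and $n^3/27-o(n^3)$ edges can be made tripartite by deleting $o(n^3)$ edges.*

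### Lower bounds

Partition the triples of $\mathbb Z_v$ by their sum and take the $t$ largest classes. For $t\le v$ this gives the first inequality in
$$\frac{t(v-1)(v-2)}6\le D(v,t)\le\frac t3\binom v2.$$
Hence $s_t(n)\le f_1(t/n)n^3/6+O(n^2)$, with equality for $t\le n/4$. Also $b_t(n)=f_2(t/n)n^3/6+O(n^2)$ and $\mathrm{ex}(n,F_5^t)\ge D(n,t)$. This proves the lower bound in Theorem 1.

Since $\alpha_0$ is a simple root, these estimates and Theorem 2 give Corollary 3 for $t\le0.4n$. For larger $t$, use $s_t(n)\le n^3/18+O(n^2)$ and $f(0.4)>1/3$.

Sections 2–4 prove the upper bound in Theorem 1 by a charging argument. Section 5 extracts stability from it, and Sections 6–7 prove Theorem 2. Disjoint links are a standard tool for this problem [2, 4], and reciprocal weights were used for cancellative 3-graphs by Liu [6].

## 2. A reformulation, and the range $\alpha\ge1/3$

In Sections 2–5, $\mu$ is the uniform probability measure on $V=V(H)$. Integrals over ordered pairs and triples use the product measure. Write $u_+=\max\{u,0\}$ and
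$$d(x,y)=\mu(N(x,y)),\qquad d(x,x)=0,\qquad e=\int d=\frac{6|H|}{n^3}.$$

Fix $\alpha>0$. A pair is *heavy* if $d>\alpha$ and *light* otherwise; diagonal pairs are light. A set is *independent* if it contains no heavy pair. Call $H$ *$\alpha$-admissible* if every $N(x,y)$ is independent.

An $F_5^t$-free 3-graph is $\frac{t+2}{n}$-admissible, and $f$ is Lipschitz. So Theorem 1 follows from the next statement.

**Theorem 4.** *Every $\alpha$-admissible 3-graph satisfies $e\le f(\alpha)$.*

Let $H$ be $\alpha$-admissible. Let $\Gamma(x)$ be the set of vertices heavy to $x$, and put $R(x)=V\setminus\Gamma(x)$ and $r(x)=\mu(R(x))$. We use two facts throughout.

* If $xy$ is heavy, then $L(x)$ and $L(y)$ are disjoint. Equivalently, $N(x,z)\cap N(y,z)=\emptyset$ for all $z$.
* If $xyz\in H$, then $N(y,z)$ is an independent subset of $R(x)$.

**Lemma 5.** *For $u_0\ge\alpha$ we have $\int(d-u_0)_+\le\int(1-u_0-d)_+$.*

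*Proof.* For $u\ge\alpha$, let $G_u$ be the graph of pairs with $d>u$. If $y,z$ (possibly equal) have a common neighbour $x$ in $G_u$, then $d(y,z)\le1-d(x,z)<1-u$. The number of such ordered pairs is at least
$$\sum_{y}\ \sum_{x:\,xy\in G_u}\frac{\deg x}{\deg y}\ge2|G_u|.$$
So $\{d>u\}$ has measure at most that of $\{d<1-u\}$. Integrate over $u\ge u_0$. ∎

If $\alpha\ge1/2$, the choice $u_0=\alpha$ gives $\int(d-\alpha)_+\le\int(\alpha-d)_+$, that is, $e\le\alpha$. If $\alpha\le1/2$, the choice $u_0=1-\alpha$ gives
$$\int(d-1+\alpha)_+\le\int(\alpha-d)_+. \tag{1}$$

Let $1/3\le\alpha<1/2$. There is no triangle of heavy pairs, because its pairs would have three disjoint neighbourhoods of measure above $1/3$. Let $\iota$ be the largest measure of an independent set. Then $\mu(\Gamma(x))\le\iota$ for all $x$, so the heavy pairs have measure at most $2\iota(1-\iota)$. Also $d\le\iota$. By (1),
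$$e-\alpha\le\int_{\rm heavy}(\min\{d,1-\alpha\}-\alpha)\le2\iota(1-\iota)(\min\{\iota,1-\alpha\}-\alpha)_+. \tag{2}$$
The right side strictly increases for $\iota\in[\alpha,1-\alpha]$, since $\iota-\alpha\le1-\iota$ there. It then strictly decreases. Its maximum is $2\alpha(1-\alpha)(1-2\alpha)=f_2(\alpha)-\alpha$, as required.

## 3. Budgets

From now on $0<\alpha\le1/3$. Put
$$\kappa=\frac{f(\alpha)-\alpha}{1-\alpha}=\max\Big\{\frac{2(1-3\alpha)}{9(1-\alpha)},\,2\alpha(1-2\alpha)\Big\},\qquad\gamma=\alpha+\kappa,\qquad\zeta=\kappa-2\alpha(1-2\alpha)\ge0.$$
Then $1/6\le\kappa\le1/4$ and $\gamma\ge2/9+\alpha/2$. For the lower bounds, use the first entry of the maximum when $\alpha\le1/9$ and the second otherwise.

Let $c=0$ if $\alpha\le1/5$ and $c=1/2$ otherwise. Define
$$h(d)=d-\gamma-c(d-1+\alpha)_+.$$
Since $\gamma>c(1-\alpha)$, the function $h(d)/d$ is strictly increasing.

The *charge* of a pair with $d>0$ is $h(d)/d$ if it is heavy, and $(1-c)(1-\alpha/d)\le0$ if it is light. By (1),
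$$e\le\alpha+\kappa\int(1-r)+\int_{\rm heavy}h(d)+(1-c)\int_{\rm light}(d-\alpha).$$
Discard the pairs with $d=0$ and spread each remaining pair's term over its neighbourhood. This gives
$$e\le\int_x\Big(f(\alpha)-\kappa(r(x)-\alpha)+\int_{L(x)}\text{charge}\Big).$$

Call an edge *solid* if all three of its pairs are heavy. Define the *budget* of a vertex and the *value* of a solid edge by
$$\beta(x)=\kappa(r(x)-\alpha)-\int_{\substack{yz\in L(x)\\ xyz\text{ not solid}}}\text{charge}(yz),$$
$$\operatorname{val}(xyz)=1-\frac\gamma3\Big(\frac1{d(x,y)}+\frac1{d(y,z)}+\frac1{d(x,z)}\Big).$$
As $h(d)\le d-\gamma$, we obtain
$$f(\alpha)-e\ge\int\beta-\int_{\rm solid}\operatorname{val}. \tag{3}$$
We will show that the budgets are nonnegative and can pay for the solid edges.

Fix $x$ and omit it from the notation. Let $I$ be a largest independent subset of $R$, and put $i=\mu(I)$ and $j=h(i)_+/i$. Every pair in $L(x)$ has charge at most $j$.

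Among the unordered heavy pairs of $L(x)$, let

* $m^*n^2$ be the number that meet $R$;
* $mn^2$ be the number between $R$ and $\Gamma$;
* $\tau in^2$ be the number between $I$ and $\Gamma$.

Vertices of $R$ have degree at most $\alpha n$ in $L(x)$. Therefore
$$\tau\le\min\{\alpha,1-i\},\qquad \tau i\le m\le m^*\le\tau i+\alpha(r-i). \tag{4}$$

For $y\in\Gamma$ put
$$b_x(y)=\mu\big(N(x,y)\cap R(x)\cap\Gamma(y)\big),\qquad \varphi_x(y)=1-\frac{b_x(y)}r\ge0.$$
Then $\int_\Gamma\varphi_x=1-r-m/r$. For $k\ge0$ we have
$$\Phi_x(k):=\beta(x)-k\int_\Gamma\varphi_x\ \ge\ \kappa(r-\alpha)-k(1-r)-2jm^*+\frac{km}{r}. \tag{5}$$

From $\gamma\ge3\alpha-4\alpha^2$ we get $j\le h(1)\le1-2\alpha-\alpha/6$, and hence $\kappa-2j\alpha\ge\alpha^2/3$. If $i\ge\gamma$, substituting (4) into (5) and using $\tau\le r$ gives
$$\Phi_x(k)\ge\kappa(i-\alpha)-2\tau h(i)-k(1-i-\tau)+\frac{\alpha^2}3(r-i). \tag{6}$$

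Define
$$\psi(i)=\kappa(i-\alpha)-2\min\{\alpha,1-i\}\,h(i).$$
On $[\gamma,1-\alpha]$ this is linear, with end values $\kappa^2$ and $\zeta$. On $[1-\alpha,1]$ its derivative is at least $2-5\alpha-\gamma+2c\alpha\ge1/9$. So $\psi\ge0$ on $[\gamma,1]$.

**Lemma 6.** *Every budget is nonnegative.*

*Proof.* If $i\ge\gamma$, then $\beta\ge\psi(i)\ge0$ by (6). If $i<\gamma$ and $r\ge\alpha$, then $j=0$ and (5) applies.

Suppose $r<\alpha$. Every link pair has $d\le r$, and so has charge at most $-\frac12(\alpha/r-1)$. The link has measure at least $\alpha(1-r)$. Hence $\beta\ge(\alpha-r)\big(\frac{1-r}2-\kappa\big)\ge0$. ∎

Let $xyz$ be solid. The set counted by $b_x(y)$ is disjoint from $N(y,z)\subseteq R(x)$, so
$$r(x)\ge d(y,z)+b_x(y). \tag{7}$$
In particular $\varphi_x(y)>0$, and we may define $K_x=\beta(x)/\int_\Gamma\varphi_x$. Put $a(x,y)=\mu\{z:xyz\text{ is solid}\}$. For a solid edge $E$ let
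$$\operatorname{pay}(E)=\frac16\sum_{\substack{x,y\in E\\x\ne y}}\frac{K_x\varphi_x(y)}{a(x,y)},$$
where the sum is over ordered pairs. By symmetry,
$$\int_{\rm solid}\operatorname{pay}=\int_x\int_{y:\,a(x,y)>0}K_x\varphi_x(y)\le\int\beta. \tag{8}$$
By (3) and (8), the next proposition completes the proof of Theorem 4.

## 4. Every solid edge is paid for

**Proposition 7.** *Every solid edge $E$ satisfies $\operatorname{pay}(E)\ge\operatorname{val}(E)$.*

We may assume $\operatorname{val}(E)>0$. For $E=xyz$, write $d_x=d(y,z)$, $a_x=a(y,z)$ and $\lambda_x=a_x/d_x\in(0,1]$, and similarly for $y,z$. Unmarked sums and products run over the three vertices of $E$. The three neighbourhoods are disjoint, so
$$s:=1-\sum d_x\ge0.$$
Put $\bar d=(1-s)/3$ and $\theta=(1-s/\alpha)_+$.

Positivity of the value gives $\gamma<\bar d\le1/3$. Consequently $\alpha<5/36$ and $c=0$. It also gives $\sum1/d_x<3/\gamma\le27/2$. Since $\sum1/d_x\ge1/d_x+4/(1-d_x)$, each $d_x$ lies in $(\alpha,2/3)$.

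Define
$$\Psi(d,\tau,k)=\kappa(d-\alpha)-2\tau(d-\gamma)-k(1-d-\tau).$$
Its zeros in $k$ at $\tau=0$ and $\tau=\alpha$ are respectively
$$Q_0(d)=\frac{\kappa(d-\alpha)}{1-d},\qquad Q_1(d)=\frac{P(d)}{1-\alpha-d}=2\alpha-\kappa+\frac{\zeta}{1-\alpha-d},$$
where $P(d)=\kappa(d-\alpha)-2\alpha(d-\gamma)$. Since $P(\alpha)>0$ and $P(1-\alpha)=\zeta$, both functions are positive and nondecreasing on $(\alpha,2/3]$. Put $A=\min\{Q_0,Q_1\}$. We record the identity
$$Q_0(1/3)-(1/3-\gamma)=\tfrac32\big(f(\alpha)-f_1(\alpha)\big)\ge0. \tag{9}$$

### Step 1. A lower bound on $K_x$

**Lemma 8.** *For $x\in E$, with $d=d_x$ and $\omega=\theta\lambda_x$, we have*
$$K_x\ge k:=(1-\omega)A(d)+\omega Q_0(d).$$

*Proof.* If $x'yz$ is solid, then $N(x,x')\cap\Gamma(x)$ avoids $N(x,y)$, $N(x,z)$ and $N(y,z)$. It therefore has measure at most $\min\{s,\alpha\}=(1-\theta)\alpha$. Since $N(y,z)$ is independent, each pair counted by $m^*$ either meets $R\setminus N(y,z)$ or joins $N(y,z)$ to $\Gamma$. Thus
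$$m^*\le M:=\alpha(r-\omega d). \tag{10}$$

We have $0\le k\le Q_0(d)\le2\kappa\le2\gamma$, so $\Psi(d,0,k)\ge0$. Also
$$\Psi(d,(1-\omega)\alpha,k)=(1-\omega)(Q_1-k)(1-\alpha-d)+\omega(Q_0-k)(1-d)\ge0.$$
We must show $\Phi_x(k)\ge0$.

*Case 1: $2j\le k/r$.* By (4), $m^*-m\le\alpha(r-i)\le r(r-d)$. So (5) gives
$$\Phi_x(k)\ge\kappa(r-\alpha)-k(1-d)\ge\Psi(d,0,k)\ge0.$$

In the remaining cases $2j>k/r$, and hence $i>\gamma$.

*Case 2: $\kappa+k<2\alpha$.* By (6), $\Phi_x(k)\ge\Psi(i,\tau,k)$. This is linear in $\tau\in[0,\min\{\alpha,1-i\}]$. At $\tau=0$ it is at least $\Psi(d,0,k)\ge0$. At the other endpoint it equals $\zeta+(2\alpha-\kappa-k)(1-\alpha-i)$ if $i\le1-\alpha$, and $\psi(i)$ otherwise. Both are nonnegative.

*Case 3: $\kappa+k\ge2\alpha$.* In (5), use $m\ge m^*-\alpha(r-i)$, then (10), and then $j=1-\frac\gamma r-\frac{\gamma(r-i)}{ir}$. Rearranging gives
$$\begin{aligned}\Phi_x(k)\ge{}&\Psi(d,(1-\omega)\alpha,k)+(r-d)(\kappa+k-2\alpha)\\&+\frac{r-d}{r}(2\gamma+k)\alpha\omega+\frac{r-i}{r}\Big(\frac{2\gamma M}{i}-k\alpha\Big).\end{aligned}$$
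Since $r-d\ge r-i$ and $M/i\ge\alpha(1-\omega)$, the second line is at least $\frac{r-i}r\alpha(2\gamma-k)\ge0$. Hence
$$\Phi_x(k)\ge(r-d)(\kappa+k-2\alpha)\ge0. \tag{11}$$
∎

### Step 2. A lower bound on the payment

Put
$$\xi_x=\frac{d_x}{\bar d},\qquad w=\prod\xi_x,\qquad q=\frac13\sum\frac1{\xi_x}-1\ge0,\qquad \widetilde K_x=\frac{K_x}{\sqrt{\lambda_x}}.$$
By (7) and AM–GM,
$$\varphi_x(y)\ge\frac{d_x}{d_x+b_x(y)}\ge\frac{4d_x\,(d_z-b_x(y))}{(d_x+d_z)^2}.$$
The numbers $b_x(y)$, $b_y(x)$ and $a_z$ measure disjoint subsets of $N(x,y)$. Therefore
$$(d_z-b_x(y))(d_z-b_y(x))\ge d_za_z.$$
Also $(d_x+d_y)(d_y+d_z)(d_x+d_z)\le(2\bar d)^3$. So the product of the six values of $\varphi$ is at least $\bar d^{-12}\prod a_xd_x^3$. Applying AM–GM to the six terms of the payment gives
$$\operatorname{pay}(E)\ge\frac1{\bar d}\Big(w\prod\widetilde K_x\Big)^{1/3}. \tag{12}$$

### Step 3. Comparing $\widetilde K_x$ with $Q_0(d_x)$

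Put $v=9\alpha\in(0,5/4)$ and
$$\ell_0=\log\frac{6-v}{6-2v},\qquad B=\min\Big\{\frac{18v}{(3-v)^3},\frac94\Big\},\qquad \sigma=\frac{4+4v}{2-v},$$
$$C=\frac{9B^2}{16\sigma},\qquad\Lambda=\frac{18}{2-v}-\frac9{3-v}-\frac32.$$
We first check that
$$\ell_0+C<\log2,\qquad 3\ell_0+C<\alpha\Lambda. \tag{13}$$
Always $\ell_0\le\log(19/14)<0.31$. If $v\ge1$, then $C\le729/2048<0.36$ and $\alpha\Lambda\ge4/3$, which gives (13).

If $v\le1$, then
$$\frac{(2-v)C}{v^2}=\frac{729(2-v)^2}{16(1+v)(3-v)^6}.$$
The logarithmic derivative of this expression is $\frac{6-4v}{6-5v+v^2}-\frac1{1+v}\ge0$. Evaluating at $v=1$ gives $C<0.36\,v^2/(2-v)$. Now (13) follows from
$$3\ell_0\le\frac{3v}{6-2v}\le\frac v2+\frac{v^2}{3(2-v)},\qquad \alpha\Lambda\ge\frac v2+\frac{7v^2}{9(2-v)}.$$

Next let $\ell(d)=\log(Q_0(d)/Q_1(d))$, so that
$$\ell'(d)=\frac{2\alpha\kappa}{(d-\alpha)P(d)}-\frac{\alpha}{(1-d)(1-\alpha-d)}.$$
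Since $(d-\alpha)P(d)\le\kappa d^2$, the function $\ell$ increases for $d\le1/3$. By (9), $P(1/3)\ge\kappa(1/3-\alpha)(1-3\alpha)$, and hence $\ell(1/3)\le\ell_0$.

On $[1/3,2/3]$ we have two bounds on $\ell'$.

* The function $(d-\alpha)P(d)=(d-\alpha)(1-\alpha-d)Q_1(d)$ is smallest at $1/3$. So $\ell'\le18\alpha/(1-3\alpha)^3$.
* Since $Q_1$ is nondecreasing, $\ell'\le\frac1{d-\alpha}+\frac1{1-d}\le\frac{27}4$.

Thus $\ell'\le3B$ there. As $3d_x\le\xi_x$, it follows that
$$\ell_x:=\log\frac{Q_0(d_x)}{A(d_x)}\le\ell_0+B(\xi_x-1)_+. \tag{14}$$

Let $\delta=\sum(\xi_x-1)_+$. By Cauchy–Schwarz, $3q=\sum(\xi_x-1)^2/\xi_x\ge4\delta^2/3$. Therefore
$$B\delta\le\tfrac32B\sqrt q\le\sigma q+C. \tag{15}$$

Put $K^*=(1-\theta)A+\theta Q_0\ge A^{1-\theta}Q_0^\theta$, evaluated at $d_x$. Lemma 8 gives
$$K_x\ge(1-\lambda_x)A+\lambda_xK^*\ge\frac{1+\lambda_x}2\min\{K^*,2A\}.$$
Hence $\widetilde K_x\ge\min\{K^*,2A\}$, and so
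$$\log\big(Q_0(d_x)/\widetilde K_x\big)\le\max\{(1-\theta)\ell_x,\ \ell_x-\log2\}.$$

If the first entry is the maximum for all three vertices, these three logarithms sum to at most $(1-\theta)(3\ell_0+B\delta)$. Otherwise, by (13) and (14), they sum to at most $2(1-\theta)\ell_0+B\delta-C$. In both cases, (15) and $1-\theta\le s/\alpha$ give
$$\sum\log\frac{Q_0(d_x)}{\widetilde K_x}\le\frac s\alpha(3\ell_0+C)+\sigma q. \tag{16}$$

### Step 4. The product of the $Q_0(d_x)$

Put $\rho=\gamma/(\bar d-\gamma)$ and $\nu=\bar d/(\bar d-\alpha)\ge1$. Then
$$\operatorname{val}(E)=\frac{\bar d-\gamma}{\bar d}(1-\rho q), \tag{17}$$
so $\rho q<1$. From $(4+v)/18\le\gamma<\bar d\le1/3$ we get
$$\rho\ge\frac{4+v}{2-v}=1+\frac\sigma2,\qquad \nu\le\frac{4+v}{4-v}.$$
These imply $\nu^2(3-\nu)\le3\nu-1\le\rho$. They also imply $\nu^3\le\rho$, because
$$(4-v)^3-(4+v)^2(2-v)=2(4-3v)^2.$$

The mean of the $\xi_x$ is $1$, and the mean of their pairwise products is $w(1+q)$. Newton's inequalities give $(1+q)^{-2}\le w\le(1+q)^{-1}$. In particular, $wq\le1-w\le2q$ and $w\ge\exp(-2q)$. Expanding,
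$$\prod\big(1+\nu(\xi_x-1)\big)=1-\nu^2(3-2\nu)(1-w)-3\nu^2(\nu-1)wq.$$
This is at least $1-\nu^2(3-\nu)q$ when $\nu\le3/2$, and at least $1-\nu^3q$ when $\nu\ge3/2$. So it is at least $1-\rho q$.

Since $1+\nu(\xi_x-1)=(d_x-\alpha)/(\bar d-\alpha)$ and $\prod(1-d_x)\le(1-\bar d)^3$, we conclude that
$$\prod Q_0(d_x)\ge(1-\rho q)\,Q_0(\bar d)^3. \tag{18}$$

The logarithmic derivative of $(d-\gamma)/Q_0(d)$ is $\frac1{d-\gamma}-\frac1{d-\alpha}-\frac1{1-d}$. It decreases on $(\gamma,1/3]$ and is at least $\Lambda$ at $1/3$. Therefore
$$\frac{Q_0(\bar d)}{\bar d-\gamma}\ge\frac{Q_0(1/3)}{1/3-\gamma}\exp(s\Lambda/3).$$
Combining this with (12), (17), (18) and $2+\sigma\le2\rho$ gives
$$\Big(\frac{\operatorname{pay}(E)}{\operatorname{val}(E)}\Big)^3\ge\Big(\frac{Q_0(1/3)}{1/3-\gamma}\Big)^3\cdot\Big(\frac{\exp(-\rho q)}{1-\rho q}\Big)^2\cdot\Big(\exp(s\Lambda+\sigma q)\prod\frac{\widetilde K_x}{Q_0(d_x)}\Big). \tag{19}$$
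The first factor is at least $1$ by (9), the second because $\exp(-u)\ge1-u$, and the third by (13) and (16). This proves Proposition 7, and with it Theorems 4 and 1. ∎

## 5. Stability

**Proposition 9.** *Consider a sequence of $\alpha$-admissible 3-graphs with $n\to\infty$, $\alpha\to\alpha^*\in[0,1/2)$ and $e\ge f(\alpha)-o(1)$. Along a subsequence, one of the following holds.*

**(A)** *$\alpha^*\le\alpha_0$, and there is a partition $V_1\cup V_2\cup V_3$ with $|V_i|=n/3+o(n)$ such that all but $o(n^3)$ triples meeting every part are edges.*

**(B)** *$\alpha^*\ge\alpha_0$, and there is a partition $T\cup W$ with $|T|=\alpha^*n+o(n)$ such that all but $o(n^3)$ triples of type $TWW$ are edges.*

*Proof.* Suppose first that $\alpha\ge1/3$. Near equality in (2) forces $\iota=1-\alpha+o(1)$. It also forces the heavy pairs to have measure $2\alpha(1-\alpha)+o(1)$, and almost all of them to have $d=1-\alpha+o(1)$.

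Let $W$ be a largest independent set and $T=V\setminus W$. Summing degrees over $T$ shows that the number of heavy pairs is at most $|T||W|$ minus the number inside $T$. So almost all pairs in $T\times W$ are heavy. As $\alpha^*<1/2$, every independent set of measure $1-\alpha+o(1)$ then differs from $W$ in $o(n)$ vertices. This gives (B).

Now let $\alpha\le1/3$. The solid edges form an $F_5^0$-free 3-graph; let $e_s$ be its density, normalized like $e$. It suffices to prove either (B) or
$$e\le e_s+\alpha/3+o(1). \tag{20}$$
Indeed, $e_s\le2/9+o(1)$ by [3]. So (20) gives $\alpha^*\le\alpha_0$ and $e_s\to2/9$, and Theorem KM gives (A). If $\alpha^*=0$, then (20) follows from $e\le e_s+3\alpha$. Assume $\alpha^*>0$.

Choose $\eta\to0$ with $(f(\alpha)-e)/\eta\to0$. Call a solid edge *tight* if $\operatorname{val}>(1-\eta)\operatorname{pay}$. By (3), (8) and Proposition 7, the unspent budget and the payments to non-tight edges both have integral $o(1)$. Hence all but $o(n)$ vertices either have budget $o(1)$ or lie in a tight edge. We show that, unless (B) holds, each such vertex satisfies
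$$r\le1/3+o(1),\qquad m^*=o(1). \tag{21}$$
This implies (20), since $e\le e_s+\int2m^*+\alpha\int r$.

*Vertices with budget $o(1)$.* If $r<\alpha$, then $m^*=0$.

If $r\ge\alpha$ and $i<\gamma$, all charges in the budget are nonpositive. So $r=\alpha+o(1)$. Heavy link pairs then have negative charge bounded away from zero, and therefore $m^*=o(1)$.

If $i\ge\gamma$, then (6) and the description of $\psi$ force $\zeta=o(1)$, $\tau=\alpha+o(1)$ and $i,r=1-\alpha+o(1)$. Thus $\alpha^*\ge\alpha_0$, and almost all pairs in $R\times\Gamma$ are heavy pairs of $L(x)$. Near equality in (5) shows that almost all of them have $d=i-o(1)$. Their neighbourhoods lie in $R$, so (B) holds with $W=R$.

*Vertices of tight edges.* All three factors in (19) tend to $1$. The first gives $\alpha^*\le\alpha_0<1/9$, by (9). The second gives $q\to0$. The third, with (16) and the strict inequality in (13), gives $s\to0$ and $\prod\widetilde K_x/Q_0(d_x)\to1$.

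Thus $d_x\to1/3$ and $\theta\to1$. By (14), eventually $A(d_x)\ge\frac23Q_0(d_x)$. Lemma 8 then gives
$$\frac{\widetilde K_x}{Q_0(d_x)}\ge(1-o(1))\frac{2+\lambda_x}{3\sqrt{\lambda_x}}.$$
The last fraction decreases to $1$ as $\lambda_x$ increases to $1$. Hence $\lambda_x\to1$ and $K_x=1/3-\gamma+o(1)$ for all three vertices.

In Lemma 8 we therefore have $\omega\to1$, $k=1/3-\gamma+o(1)$ and $\Phi_x(k)=o(1)$. Case 3 applies, because $j\ge3k-o(1)$, $k/r\le3k+o(1)$, and $\kappa+k-2\alpha\to1/3-3\alpha^*>0$. Now (11) gives $r-d_x=o(1)$, and (10) gives (21). ∎

## 6. A packing lemma

From here on codegrees are unnormalized, and the auxiliary notation of Sections 3–5 is no longer in use. The following construction adapts the Schreiber–Wilson idea [7, 8] of completing a sum construction with two extra points.

**Lemma 10.** *If $t\to\infty$ and $t\le(v-2)/2$, then*
$$D(v,t)\ge\frac t3\binom v2-\Big(\frac25+o(1)\Big)v.$$

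*Proof.* Let $m=v-2$ and $S=\{0,\dots,t-1\}\subset\mathbb Z_m$. Take all triples with sum in $S$. The codegree of $xy$ falls short of $t$ by
$$\mathbf 1[2x+y\in S]+\mathbf 1[x+2y\in S].$$
Let $G$ be the multigraph with these multiplicities, and put $\chi(x)=\mathbf 1[3x\in S]$. The degree of $x$ in $G$ is $2(t-\chi(x))$, with an extra term $(-1)^x$ if $m$ is even and $t$ is odd.

In that exceptional case, consider the edges $\{x,-2x\}$ with $x$ even and $3x\ne0$. They form a graph on the even vertices with at least $m/2-3$ edges and maximum degree at most $3$. It has a matching of size at least $(m/2-3)/5$. Delete this matching from $G$, and one edge at every other even vertex $x$, using $\{x,-2x\}$ when possible. This deletes at most $2m/5+1$ edges, and $O(1)$ at each vertex.

In all cases the degrees are now at most $2(t-\chi(x))$.

For fixed $x$, the solutions $y$ of $2x+y\in S$ form an interval of length $t\le m/2$. The corresponding values $x+2y$ are distinct and pairwise nonconsecutive. So $x$ lies in at most $\lceil t/2\rceil$ double edges. The graph of single edges therefore has minimum degree at least $t-O(1)$, and has $o(m)$ components.

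Colour each component alternately with colours $1,2$ along an Euler tour. If it has odd-degree vertices, first join them to an auxiliary vertex and start there. Otherwise discard one edge if the tour has odd length. Give each double edge both colours. Each colour class has degree at most $t-\chi(x)$ at $x$.

Add vertices $\infty_1,\infty_2$, and the triple $\infty_ixy$ for every edge $xy$ of colour $i$. Between $t$ and $t+2$ vertices have $\chi(x)=1$; add $\infty_1\infty_2x$ for $t$ of them. All codegrees are at most $t$.

If $\ell$ edges of $G$ were deleted or discarded, the codegrees fall short of $t$ by at most $3\ell+4$ in total. Since $\ell\le(2/5+o(1))m$, the lemma follows. ∎

## 7. Proof of Theorem 2

Suppose the theorem fails. Then there is a sequence of extremal $F_5^t$-free 3-graphs $H$, none of the stated form, with $n\to\infty$ and $t/n\to\alpha<1/2$. By Theorem BCL, $t\to\infty$.

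Call a pair heavy if its codegree is at least $t+3$. By Theorem 1 and Proposition 9, we may assume (A) or (B).

In either case, the *model link* of a vertex is its link in the complete structure described there. All but $o(n)$ vertices miss only $o(n^2)$ pairs of their model link; call them *typical*. Almost all pairs between different parts are heavy. Hence each $N(x,y)$ lies in a single part, apart from $o(n)$ vertices.

### Case (A)

Here $t\le n/9$. As in [1], we must allow for vertices whose links consist of the pairs inside the parts.

**Classifying the vertices.** For a vertex $z$, let $w(z)$ be the weight of $L(z)$, where pairs inside parts weigh $2/3$ and other pairs weigh $1$. Let $J$ be the set of $i$ such that $z$ is heavy to a typical vertex of $V_i$. Write $\{i,j,k\}=\{1,2,3\}$.

If $i\in J$, then $L(z)$ has $o(n^2)$ pairs in $V_j\times V_k$. If $i\notin J$, then typical vertices of $V_i$ have degree at most $t+2$ in $L(z)$. Up to $o(1)$, this gives the following bounds on $w(z)/n^2$.

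* If $|J|=3$, the bound is $1/9$. Equality requires almost all pairs inside parts.
* If $J=\{j,k\}$, pairs meeting $V_i$ contribute at most $\alpha/9$. Within $V_j\cup V_k$, each vertex has weighted degree at most $n/3+o(n)$. The bound is $(1+\alpha)/9$, and equality requires almost all pairs of $V_j\times V_k$.
* If $|J|=1$, the bound is $2\alpha/3+1/27<(1+\alpha)/9$.
* If $J=\emptyset$, the bound is $\alpha/2<(1+\alpha)/9$.

Fix $\eta=10^{-3}$. It follows that, for some constant $\xi>0$ and all large $n$, there is a partition $V=A_1\cup A_2\cup A_3\cup T\cup Z$ with these properties:

* $A_i$ contains the typical vertices of $V_i$, so $|T|,|Z|=o(n)$;
* the link of each vertex of $A_i$ misses at most $2\eta n^2$ pairs of $A_j\times A_k$;
* the link of each vertex of $T$ misses at most $2\eta n^2$ *inner pairs*, meaning pairs inside some $A_i$;
* each $z\in Z$ has $w(z)\le((1+\alpha)/9-\xi)n^2$.

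Put $a_i=|A_i|$ and $m=|T|$. Let $M$ be the number of missing triples of type $A_1A_2A_3$.

Every inner pair has codegree at most $t$. Otherwise, fix $t+1$ of its neighbours. The common link of its two vertices contains a pair avoiding these neighbours, which gives $F_5^t$. Pairs in $T$ have intersecting links, and so have codegree at most $t+2$.

**Irregular edges.** Call edges of types $A_iA_iA_j$ and $TA_iA_j$, with $i\ne j$, *irregular*. Call $xy\in A_i\times A_j$ *bad* if it lies in an irregular edge $xyu$.

Every vertex of $N(x,y)\cap A_k$ is then light to $u$. It therefore lies in at least $n/5$ of the at most $2\eta n^2$ pairs missed by $L(u)$. Hence $|N(x,y)\cap A_k|\le20\eta n$, and $xy$ lies in at least $n/4$ missing triples.

It follows that there are at most $12M/n$ bad pairs, and at most $16\eta n$ at each vertex. An edge of type $A_iA_iA_j$ contains two bad pairs with a common vertex. So the number of irregular edges is at most
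$$(16\eta n+m)\cdot12M/n\le M/2.$$

**Counting.** Give each edge weight $1-\frac13(\text{number of its inner pairs})$. The total weight removed is at most $\frac t3\sum\binom{a_i}2$. Therefore
$$|H|\le a_1a_2a_3+\frac{t+2m}3\sum_i\binom{a_i}2+(t+2)m^2+|Z|\Big(\frac{1+\alpha}9-\xi+o(1)\Big)n^2.$$

Let $a$ be the mean of the $a_i$, and write $a_i=a+\epsilon_i$, so $\epsilon_i=o(n)$. The first two terms equal
$$a^3+(t+2m)\binom a2-\frac12\Big(a-\frac{t+2m}3\Big)\sum\epsilon_i^2+\epsilon_1\epsilon_2\epsilon_3\ \le\ a^3+(t+2m)\binom a2.$$

Put $p(u)=(u/3)^3+t\binom{u/3}2$. Since $(n-|Z|)/3=a+m/3$, the right side is at most $p(n-|Z|)-tm(a-\frac12)/3$. Also
$$p(n)-p(n-|Z|)=|Z|\Big(\frac{1+\alpha}9+o(1)\Big)n^2.$$
Consequently
$$|H|\le p(n)-tmn/10-\xi|Z|n^2/2.$$
By Lemma 10, $|H|\ge s_t(n)\ge p(n)-O(n)$. Since $t\to\infty$, both $T$ and $Z$ are empty.

Now $|H|\le a_1a_2a_3-M/2+\sum|H[A_i]|$, and $|H[A_i]|\le D(a_i,t)$. The tripartite construction is $F_5^t$-free for any part sizes. Extremality therefore forces $M=0$, no irregular edges, and $|H[A_i]|=D(a_i,t)$.

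Suppose that $a_3\ge a_1+2$, say. Moving a vertex from $A_3$ to $A_1$ increases $a_1a_2a_3+\frac t3\big(\binom{a_1}2+\binom{a_3}2\big)$ by
$$(a_3-a_1-1)(a_2-t/3)\ge(8/27-o(1))n.$$
By Lemma 10, the two new parts lose at most $(4/15+o(1))n$ edges against this count. As $8/27>4/15$, this contradicts extremality. So the parts are balanced and $H\in\mathcal S_t(n)$, contrary to assumption.

### Case (B)

Put $u=\alpha/(1-\alpha)\in(0,1)$ and $\theta_0=(1-u)^2$. Then
$$(1-\theta_0)\frac{(1-\alpha)^2}2+\frac{\alpha^2}2=\alpha(1-\alpha). \tag{22}$$

**Classifying the vertices.** Let $w(z)$ be the weight of $L(z)$, where pairs inside $W$ weigh $1-\theta_0$ and other pairs weigh $1$. Up to $o(1)$, we have the following bounds on $w(z)/n^2$.

* If $z$ is heavy to a typical vertex of $W$, then $L(z)$ has $o(n^2)$ pairs in $T\times W$. By (22), the bound is $\alpha(1-\alpha)$. Equality requires almost all pairs inside $W$.
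* If $z$ is heavy to a typical vertex of $T$, then $L(z)$ has $o(n^2)$ pairs inside $W$. Each vertex of $T$ contributes at most $\max\{|W|,|T|/2\}+o(n)$. The bound is $\alpha(1-\alpha)$, and equality requires almost all pairs of $T\times W$.
* Otherwise the bound is $\alpha/2<\alpha(1-\alpha)$.

Fix $\eta>0$ small in terms of $\alpha$. Constants in $O(\eta)$ depend only on $\alpha$. For some constant $\xi>0$, moving $o(n)$ vertices gives a partition $V=T\cup W\cup Z$ such that

* each vertex of $T\cup W$ lies in at most $2\eta n^2$ missing triples of type $TWW$;
* each $z\in Z$ has $w(z)\le(\alpha(1-\alpha)-\xi)n^2$.

Let $M=o(n^3)$ be the number of missing triples of type $TWW$. Since $|W|-t=\Omega(n)$, each vertex of $T$ or $W$ is light to only $O(\eta n)$ vertices of the other class.

Every pair in $W$ has codegree at most $t+1$. Otherwise, fix a set $X$ of $t+2$ of its neighbours. The common link of its two vertices contains a pair in $T\times(W\setminus X)$. This pair avoids at least $t+1$ vertices of $X$, which gives $F_5^t$.

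**Edges of type $TTW$.** Let $yy'x$ be such an edge, with $x\in W$. All vertices of $N(y,x)$ are light to $y'$, so $yx$ lies in $|W|-O(\eta n)$ missing triples. There are thus at most $2M/(|W|-O(\eta n))$ such pairs $yx$. Each lies in at most $|T|$ edges of type $TTW$, and each such edge contains two of them. So there are at most $(u+O(\eta))M$ edges of this type.

**Edges inside $W$.** By the same argument, a pair in such an edge has $O(\eta n)$ neighbours in $T$. The number $b$ of these pairs therefore satisfies $b\le2M/|T|=o(n^2)$. They span at most $b^{3/2}=o(1)\cdot M$ triangles, which bounds the number of edges inside $W$.

**Counting.** Let $k=|T|-t-1$. Put $\theta=\theta_0+\xi'$ if $k>0$, and $\theta=\theta_0-\xi'$ otherwise, where $0<\xi'\le\xi$ is a small constant. Since $1-\theta_0=u(2-u)>u$, we can choose $\eta$ and then $\xi'$ so that $\theta>0$ and $1-\theta$ exceeds the coefficient $u+O(\eta)$ above.

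Give each edge weight $1-\theta\cdot(\text{number of its pairs inside }W)$. The total weight removed is at most $\theta(t+1)\binom{|W|}2$. Hence
$$|H|\le Q(|T|,|W|)-\Omega(M)+|Z|\big(\alpha(1-\alpha)-\xi/2+o(1)\big)n^2,$$
where
$$Q(x,y)=\big(\theta(t+1)+(1-\theta)x\big)\binom y2+\binom x3.$$

We have $Q(t+1,n-t-1)=b_t(n)$. Within distance $o(n)$ of that point, (22) gives
$$\frac{\partial_xQ}{n^2}=\alpha(1-\alpha)-(\theta-\theta_0)\frac{(1-\alpha)^2}2+o(1),\qquad \frac{\partial_yQ}{n^2}=\alpha(1-\alpha)+o(1).$$
Since $|W|=n-t-1-k-|Z|$, it follows that
$$|H|\le b_t(n)-\Omega\big(M+(|k|+|Z|)n^2\big).$$
Extremality forces $M=k=|Z|=0$. There are then no edges of type $TTW$ or $WWW$, so $H=B_t(n)$. This contradiction completes the proof of Theorem 2. ∎

**Remark.** For $t\ge(1/2-o(1))n$, Theorem 1 gives the Turán number only up to $O(n^2)$. I do not determine the exact value in that range.
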